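\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\gravk}{K_0(\operatorname{Var}_k)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
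\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\rk}{rk}

\title[L-equivalence of cubic fourfolds]{L-equivalence of cubic fourfolds over $\Q$ and over $\CC$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two smooth cubic fourfolds which are $\LL$-equivalent over $\Q$, or whose Fano varieties of lines are, become Fourier--Mukai partners over $\CC$. No genericity assumption is needed. Over an arbitrary subfield of $\CC$, including $\CC$ itself, we bound the number of Fourier--Mukai classes in an $\LL$-equivalence class by the order of an explicit finite group. This group is trivial when the endomorphisms of the transcendental lattice form a maximal order, and also for infinitely many non-maximal totally real orders. Finally, we show that piecewise isomorphic complex cubic fourfolds are always Fourier--Mukai partners.
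\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a subfield $k\subset\CC$. Let $\gravk$ be the Grothendieck ring of $k$-varieties and let $\LL$ be the class of the affine line. Varieties $X$ and $Y$ over $k$ are called \emph{$\LL$-equivalent} when some power of $\LL$ annihilates $[X]-[Y]$.

All cubic fourfolds below are smooth hypersurfaces in $\PP^5_k$. For such a cubic $X$, we write $F(X)$ for its Fano variety of lines, $T(X)\subset H^4(X_\CC,\Z)$ for its transcendental lattice, and $\cA_X\subset\Db(X_\CC)$ for the Kuznetsov component of $X_\CC$. We call $X$ and $Y$ \emph{Fourier--Mukai partners} if $\cA_X\simeq\cA_Y$. Thus $\LL$-equivalence is always taken over $k$, and partnership is always taken over $\CC$. We compare four relations:
\begin{itemize}
\item[\textbf{LE}:] $X$ and $Y$ are $\LL$-equivalent;
\item[\textbf{LF}:] $F(X)$ and $F(Y)$ are $\LL$-equivalent;
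\item[\textbf{FM}:] $\cA_X\simeq\cA_Y$;
\item[\textbf{DF}:] $\Db(F(X)_\CC)\simeq\Db(F(Y)_\CC)$.
\end{itemize}
Meinsma and Moschetti, and independently Billi and Li Bassi, made the following conjecture for $k=\CC$.

\begin{conjecture}[\cite{MM25,BLB25}]\label{conj}
\textbf{LE} implies \textbf{FM}.
\end{conjecture}

For $k=\CC$, Meinsma and Moschetti prove the implications
\begin{equation}\label{eq: three}
\mathbf{LE}\implies\mathbf{FM},\qquad \mathbf{LF}\implies\mathbf{FM},\qquad \mathbf{LF}\implies\mathbf{DF}
\end{equation}
under three assumptions \cite[Theorems 1.9, 5.4 and 5.7]{MM25}: the cubics satisfy a Derived Torelli property, $\rk T(X)\neq4$, and $\End_{\mathrm{Hodge}}(T(X))=\Z$. Billi and Li Bassi treat very general cubics, and very general members of the Hassett divisors $\mathcal C_d$ with $9\nmid d$. Both papers build on Efimov \cite{Efi18} and Meinsma \cite{Mei24}. Since then, Guo and Zhang \cite{GZ26} have shown that the Mukai lattice determines $\cA_X$. Together with a lattice argument, this disposes of the first assumption (Theorem \ref{thm: torelli}).

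The assumption on endomorphisms is the serious one. It excludes every cubic with real or complex multiplication, for instance every cubic with $\rk T(X)=2$. Our first result removes all three assumptions over $\Q$ and over many other fields.

\begin{theorem}\label{thm: Q}
Suppose that $k$ contains no totally real or CM number field other than $\Q$; for example, $k=\Q$, $\Q(\sqrt[3]{2})$ or $\Q(t_1,\dots,t_n)$. Then the implications \eqref{eq: three} hold for all cubic fourfolds $X$, $Y$ over $k$. If $X_\CC$ lies on no Hassett divisor, then each of \textbf{LE} and \textbf{LF} is equivalent to $X\simeq Y$ over $k$.
\end{theorem}

The proof keeps track of the $k$-structure on de Rham cohomology. For arbitrary $k$, let $R$ be the ring of those Hodge endomorphisms of $T(X)$ which preserve this $k$-structure. When $k=\CC$, it is the whole ring $\End_{\mathrm{Hodge}}(T(X))$. We will see that $E=R\otimes\Q$ is a totally real or CM field which embeds in $k$. Let $\cO$ be its ring of integers and let $e\mapsto\bar e$ be complex conjugation. A subscript $p$ on a module denotes its tensor product with $\Z_p$. Put
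\[
U_p=\{u\in\cO_p^\times : u\bar u=1\}\quad(p\text{ odd}),\qquad
U_2=\{u\in\cO_2^\times : u\bar u\in R_2^\times\},
\]
and
\[
G(R)=\prod_p U_p/(U_p\cap R_p^\times).
\]
This group is finite, and only primes dividing $[\cO:R]$ contribute to it.

\begin{theorem}\label{thm: general}
Let $k$ be any subfield of $\CC$ and let $X$ be a cubic fourfold over $k$.
\begin{enumerate}
\item The cubic fourfolds $\LL$-equivalent to $X$ fall into at most $|G(R)|$ Fourier--Mukai classes, and into finitely many $k$-isomorphism classes.
\item \textbf{LE} implies \textbf{FM} in each of the following cases:
\begin{enumerate}
\item $R=\cO$;
\item $E$ is totally real, $[\cO:R]$ is odd, and only one prime of $\cO$ lies above each maximal ideal of $R$.
\end{enumerate}
\item \textbf{LF} implies \textbf{FM} and \textbf{DF} if $R=\cO$ and every totally positive unit of $\cO$ has the form $e\bar e$ with $e\in\cO^\times$.
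\end{enumerate}
\end{theorem}

The case $k=\CC$, $R=\Z$ gives the implications of \cite{MM25} without the other two assumptions. For a non-maximal example, let $R=\Z+f\cO$ in a real quadratic field, with $f$ odd. Then $|G(R)|=2^s$, where $s$ counts the prime divisors of $f$ which split in $E$. Part (3) applies to all imaginary quadratic maximal orders.

For parts (1) and (2) we add the Poincar\'e pairing to the Hodge realisation. The resulting measure combines Efimov's realisation with the idea of the quadratic Euler characteristic (see \cite{ABOWZ22}). From it we extract a hermitian determinant. Its underlying ideal class is the invariant used by Ganz and by Becerra and Lupercio; see \cite[\S4]{BL26}.

We do not prove Conjecture \ref{conj} in full: over $\CC$ it remains open when $G(R)\neq1$. For those cubics we can still treat the $\LL$-equivalences that arise by cutting and reassembling the fourfold itself. Recall that $X$ and $Y$ are \emph{piecewise isomorphic} if they have finite partitions into locally closed subvarieties $X_i$ and $Y_i$ with $X_i\simeq Y_i$.

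\begin{theorem}\label{thm: piecewise}
Any two piecewise isomorphic complex cubic fourfolds are Fourier--Mukai partners.
\end{theorem}

\section{Preliminaries}

\subsection{Lattice theory}
For an even lattice $N$, let $A_N=N^\vee/N$ be its discriminant form. The next lemma is an application of the spinor norm method of Miranda and Morrison \cite{MiMo86}.

\begin{lemma}\label{lem: A2}
Let $N$, $N'$ be even lattices of the same signature $(2,\rho)$, each containing the root lattice $A_2$. Every isometry $\gamma\colon A_N\to A_{N'}$ is induced by an isometry $N\to N'$.
\end{lemma}

\begin{proof}
If $\rho=0$, then $N\simeq N'\simeq A_2$ and $\gamma=\pm1$. Assume $\rho\geq1$. By \cite[Corollary 1.9.4]{Nik80} the two lattices lie in one genus, so we may regard them as lattices in the same rational quadratic space $V$. By \cite[Theorem 1.9.5]{Nik80} there are $g_p\in O(V_p)$ with $g_pN_p=N'_p$ inducing the $p$-part of $\gamma$. We take $g_p=1$ for almost all $p$. Let $K_p\subset O(N_p)$ be the open subgroup acting trivially on the discriminant group. It suffices to find $g\in O(V)$ with $g\in g_pK_p$ for all $p$.

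Let $\theta$ be the spinor norm, normalised by $\theta(r_x)=x^2/2$ for the reflection $r_x$. If $x\in N_p$ and $x^2/2$ is a unit, then $r_x\in K_p$. In particular $r_\delta\in K_p$ for a root $\delta\in A_2$, so we may assume $\det g_p=1$ for all $p$. On $A_2$ the form $x^2/2$ is the norm form of the Eisenstein integers, which represents every unit of $\Z_p$ when $p\neq3$. Hence, for $p\neq3$, every unit is the spinor norm of a rotation $r_\delta r_x\in K_p$.

Choose $t\in\Q^\times$ such that $t\theta(g_p)$ has even valuation for every $p$. Since $-1$ is not a square modulo $3$, we can choose the sign of $t$ so that $t\theta(g_3)$ is a square. The space $V$ is indefinite of dimension at least $3$, so $t=\theta(g_0)$ for some $g_0\in SO(V)$ \cite[101:8]{OM63}. After multiplying each $g_p$, $p\neq3$, on the right by a rotation in $K_p$, all the rotations $g_0^{-1}g_p$ have trivial spinor norm. Almost all of them lie in $K_p=O(N_p)$. Strong approximation \cite[104:4]{OM63} now gives $g'\in SO(V)$ with $g'\in g_0^{-1}g_pK_p$ for all $p$. Take $g=g_0g'$.
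\end{proof}

\subsection{Derived Torelli}
The Mukai lattice $\widetilde H(\cA_X,\Z)$ is even and unimodular of signature $(4,20)$. Its transcendental part is $T(X)$ with the sign of the form reversed, and its algebraic part contains $A_2$ \cite[\S2]{AT14}. Guo and Zhang prove that every orientation-preserving Hodge isometry between two such Mukai lattices is induced by an equivalence \cite[Theorem 1.1]{GZ26}. By \cite[Lemma 2.3]{Huy17}, the orientation can be ignored if one only asks for the existence of an equivalence. Conversely, every equivalence is of Fourier--Mukai type \cite{LPZ23} and induces a Hodge isometry \cite[Proposition 3.4]{Huy17}.

The following consequence is the Derived Torelli property assumed in \cite{MM25}. We include it for completeness; a related lattice argument appears in \cite[\S6]{GZ26}.

\begin{theorem}\label{thm: torelli}
Cubic fourfolds $X$ and $Y$ are Fourier--Mukai partners if and only if $T(X)$ and $T(Y)$ are Hodge isometric.
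\end{theorem}

\begin{proof}
It suffices to extend a Hodge isometry $T(X)\to T(Y)$ to the Mukai lattices. By unimodularity, it induces an isometry between the discriminant forms of their algebraic parts. Lemma \ref{lem: A2} lifts this to the algebraic parts themselves, and the two isometries glue by \cite[Corollary 1.5.2]{Nik80}.
\end{proof}

\subsection{Hodge structures with a $k$-structure}
We use an integral version of the de Rham--Betti realisation (compare \cite[Chapter 7]{And04}).

\begin{definition}
An object $H$ of the category $\cH$ consists of a torsion-free integral Hodge structure $H_\Z$ of weight $0$ and a $k$-subspace $H_k\subset H_\CC$ with $H_k\otimes_k\CC=H_\CC$. We require that the Hodge filtration is defined over $k$, and that some polarisation of $H_\Q$ takes values in $k$ on $H_k$. Morphisms are morphisms of integral Hodge structures preserving the $k$-structures.
\end{definition}

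The category $\cH$ is additive, has duals, and has finitely generated Hom groups. The category $\cH\otimes\Q$ is abelian. It is semisimple, because the orthogonal complement of a subobject under a polarisation as above is again defined over both $\Q$ and $k$.

A smooth projective $k$-variety $V$ gives objects
\[
H^{2i}(V)=\bigl(H^{2i}(V_\CC,\Z(i))/\text{torsion},\ H^{2i}_{\mathrm{dR}}(V/k)\bigr).
\]
The required polarisation comes from the Lefschetz decomposition for an ample divisor over $k$. Algebraic correspondences over $k$ induce morphisms in $\cH$.

A \emph{form} in $\cH$ is an object $H$ with a symmetric bilinear form inducing an isomorphism $H\to H^\vee$ in $\cH$. In particular forms are unimodular. The Poincar\'e pairing makes $H^{\mathrm{ev}}(V)=\bigoplus_iH^{2i}(V)$ a form.

For a prime $p$, let $\cH_p$ be the idempotent completion of the category obtained by tensoring the Hom groups of $\cH$ with $\Z_p$. A morphism $H\to H'$ in $\cH_p$ acts on the underlying $\Z_p$-lattices. We need two standard cancellation theorems.

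\begin{lemma}\label{lem: cancellation}
If $H\oplus W\simeq H'\oplus W$ in $\cH_p$, then $H\simeq H'$. If $p$ is odd and $H\perp W\simeq H'\perp W$ as forms in $\cH_p$, then $H$ and $H'$ are isometric.
\end{lemma}

\begin{proof}
Endomorphism rings in $\cH_p$ are finite $\Z_p$-algebras. Hence every object is a finite sum of objects whose endomorphism rings are local and complete with respect to their radicals. The first assertion follows from the Krull--Schmidt theorem. The second is Witt cancellation for such categories with duality when $2$ is invertible \cite[\S3]{QSS79}.
\end{proof}

Now let $X$ be a cubic fourfold over $k$. Write $H(X)=H^4(X)$, and let $A(X)\subset H(X)$ be the lattice of Hodge classes. It is generated by classes of algebraic cycles on $X_\CC$ \cite{Voi07}. The group $\Aut(\CC/k)$ has fixed field $k$. It acts semilinearly on $H^4_{\mathrm{dR}}(X/k)\otimes_k\CC$ and permutes these classes. Therefore $A(X)_\CC$ is defined over $k$, and so is its orthogonal complement. Thus $A(X)$ and $T(X)$ are objects of $\cH$. The ring in Theorem \ref{thm: general} is
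\[
R=\End_\cH(T(X)).
\]

The following is the analogue of the classical fact that the $k$-endomorphisms of an elliptic curve embed in $k$ through their action on differentials.

\begin{lemma}\label{lem: field}
The algebra $E=R\otimes\Q$ is a totally real or CM field which embeds in $k$. Taking adjoints for the intersection form acts on $E$ as complex conjugation.
\end{lemma}

\begin{proof}
The Hodge structure $T(X)_\Q$ is simple, so $E$ is a division algebra. It acts on the last nonzero step $H^{3,1}(X_\CC)$ of the Hodge filtration and preserves the $k$-structure on this line. This gives a ring homomorphism $E\to k$, necessarily injective. The intersection form polarises $T(X)$ and is defined over $k$. Hence taking adjoints preserves $E$ and is a positive involution on it. A number field with a positive involution is totally real or CM, and the involution is complex conjugation.
\end{proof}

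\begin{lemma}\label{lem: descent}
Let $h$ denote the hyperplane class. If there is an isometry $H(X)\to H(Y)$ in $\cH$ sending $h^2$ to $h^2$, then $X\simeq Y$ over $k$.
\end{lemma}

\begin{proof}
By the strong Torelli theorem \cite{Voi86,Zhe21}, the isometry is $f^*$ for a unique isomorphism $f\colon Y_\CC\to X_\CC$. For $\tau\in\Aut(\CC/k)$, the conjugate $f^\tau$ acts on de Rham cohomology by $\tau f^*\tau^{-1}$. This equals $f^*$ because $f^*$ preserves the $k$-structures. So $f^\tau=f$ for all $\tau$, and $f$ is defined over $k$.
\end{proof}

\section{Realisations with the intersection form}

Bittner's theorem \cite[Theorem 3.1]{Bit04} presents the group $\gravk$ by classes of smooth projective varieties, with $[\emptyset]=0$ and the relations
\[
[\widetilde V]-[V]=[D]-[Z].
\]
Here $\widetilde V$ is the blow-up of $V$ in a smooth centre $Z$, and $D$ is the exceptional divisor. We may take $V$ and $Z$ connected. Let $r$ be the codimension of $Z$, let $j\colon D\to\widetilde V$ be the inclusion, and put $\xi=-j^*[D]$. The projective bundle and blow-up formulas give decompositions in $\cH$:
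\begin{equation}\label{eq: blowup}
\begin{aligned}
H^{\mathrm{ev}}(D)&=\bigoplus_{a=1}^{r}\xi^{a-1}H^{\mathrm{ev}}(Z),\\
H^{\mathrm{ev}}(\widetilde V)&=H^{\mathrm{ev}}(V)\oplus\bigoplus_{a=1}^{r-1}j_*\bigl(\xi^{a-1}H^{\mathrm{ev}}(Z)\bigr).
\end{aligned}
\end{equation}

We first ignore the pairing, as in \cite{Efi18}.

\begin{lemma}\label{lem: stable}
If \textbf{LE} or \textbf{LF} holds, then $H(X)\oplus W\simeq H(Y)\oplus W$ for some object $W$ of $\cH$.
\end{lemma}

\begin{proof}
By \eqref{eq: blowup}, the rule $\nu_i(V)=[H^{2i}(V)]$ defines a homomorphism from $\gravk$ to the Grothendieck group of $\cH$ under direct sums. The case of $V\times\PP^1$ shows that $\nu_i(\LL x)=\nu_{i-1}(x)$. Hence $\LL^nx=0$ implies $\nu_i(x)=0$ for all $i$. Under \textbf{LE} we apply $\nu_2$. Under \textbf{LF} we apply $\nu_1$ and use the isomorphism $H^4(X)\simeq H^2(F(X))$ of \cite{BD85}. It is induced by the universal line, so it is an isomorphism in $\cH$.
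\end{proof}

For an object $L$, let $\Hyp(L)=L\oplus L^\vee$ be the hyperbolic form. Call a form $P$ \emph{split by $L$} if $P=L\oplus L'$ in $\cH$, the summand $L$ is isotropic, and the pairing identifies $L'$ with $L^\vee$.

\begin{definition}
The group $\GW(\cH)$ is the Grothendieck group of forms in $\cH$ under orthogonal sums, modulo the relations $[P]=[\Hyp(L)]$ for $P$ split by $L$. We write $\epsilon$ for its involution $(H,b)\mapsto(H,-b)$.
\end{definition}

For a form $(H,b)$, the sum $(H,b)\perp(H,-b)$ is split by the diagonal. Thus $[\Hyp(H)]=(1+\epsilon)[H,b]$.

\begin{lemma}\label{lem: triangular}
Let $(H,b)$ be a form, and let $P=H_1\oplus\dots\oplus H_m$ be a form with each $H_a$ a copy of $H$. Suppose that the pairing of $H_a$ with $H_{a'}$ vanishes for $a+a'\leq m$ and equals $b$ for $a+a'=m+1$. Then
\[
[P]=(1+\epsilon+\dots+\epsilon^{m-1})[H,b].
\]
\end{lemma}

\begin{proof}
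This is clear for $m\leq1$. For $m\geq2$, the summand $H_1\oplus H_m$ is unimodular and is split by $H_1$. So it is an orthogonal summand of class $(1+\epsilon)[H,b]$. Its orthogonal complement is isometric to $H_1^\perp/H_1=H_2\oplus\dots\oplus H_{m-1}$, which satisfies the hypothesis with $m-2$ in place of $m$. The claim follows by induction, since $\epsilon^2=1$.
\end{proof}

\begin{proposition}\label{prop: measure}
The rule $\nu(V)=[H^{\mathrm{ev}}(V)]$ defines a group homomorphism $\nu\colon\gravk\to\GW(\cH)$ with $\nu(\LL x)=\epsilon\nu(x)$. If $X$ and $Y$ are $\LL$-equivalent cubic fourfolds, then $[H(X)]=[H(Y)]$ in $\GW(\cH)$.
\end{proposition}

\begin{proof}
The push-forward of $\xi^n$ to $Z$ is $0$ for $n<r-1$ and $1$ for $n=r-1$. Lemma \ref{lem: triangular} and the first line of \eqref{eq: blowup} therefore give
\[
\nu(D)=(1+\epsilon+\dots+\epsilon^{r-1})\nu(Z).
\]
In the second line, $H^{\mathrm{ev}}(V)$ is orthogonal to the other summands, and
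\[
\int_{\widetilde V}j_*(\xi^{a-1}x)\cdot j_*(\xi^{a'-1}y)=-\int_D\xi^{a+a'-1}xy.
\]
The lemma applies with $m=r-1$ and with the negative of the pairing of $Z$. Hence
\[
\nu(\widetilde V)-\nu(V)=(\epsilon+\dots+\epsilon^{r-1})\nu(Z)=\nu(D)-\nu(Z),
\]
and $\nu$ is well defined. The same computation gives $\nu(V\times\PP^1)=(1+\epsilon)\nu(V)$, so $\nu(\LL x)=\epsilon\nu(x)$.

As $\epsilon$ is invertible, $\LL$-equivalent varieties have the same image under $\nu$. For a cubic fourfold, $H^0$ and $H^2$ are copies of the unit object $\mathbf 1=(\Z,k)$, generated by $1$ and $h$. Thus $H^{\mathrm{ev}}(X)=H(X)\perp\Hyp(\mathbf 1^{\oplus2})$, and the last assertion follows.
\end{proof}

We draw one local and one global invariant from $\GW(\cH)$.

\begin{lemma}\label{lem: local}
Two forms with the same class in $\GW(\cH)$ are isometric in $\cH_p$ for every odd prime $p$.
\end{lemma}

\begin{proof}
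Let $P=L\oplus L'$ be split by $L$, and let $\beta\colon L'\to L'^\vee\simeq L$ be the restriction of the form to $L'$. In $\cH_p$ the graph of $-\beta/2$ is an isotropic complement of $L$, so $P\simeq\Hyp(L)$. Therefore $\GW(\cH)$ maps to the Grothendieck group of forms in $\cH_p$ under orthogonal sums. Now apply Lemma \ref{lem: cancellation}.
\end{proof}

For the global invariant, fix a cubic fourfold $X$, write $T=T(X)$, and put $T_0=\cO\cdot T\subset T_\Q$. For an object $H$, set
\[
M(H)=\Hom_\cH(T_0,H).
\]
Under precomposition this is a finitely generated torsion-free $\cO$-module, so it is projective. If $H$ is a form, then $M(H)$ carries the $E$-valued hermitian form $(f,g)\mapsto f^\dagger g$. Here $f^\dagger\colon H_\Q\to T_\Q$ is the adjoint of $f$. This form is non-degenerate: by semisimplicity every nonzero $g$ has a rational left inverse, and every morphism $H_\Q\to T_\Q$ is an adjoint.

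Isometry classes of invertible $\cO$-modules with a non-degenerate $E$-valued hermitian form make up a group $\mathcal P$ under tensor product. Let $d(H)\in\mathcal P$ be the top exterior power of $M(H)$, with the form given by Gram determinants.

\begin{lemma}\label{lem: det}
The map $d$ induces a homomorphism $\GW(\cH)\to\mathcal P$.
\end{lemma}

\begin{proof}
It is multiplicative for orthogonal sums. Let $P=L\oplus L'$ be split by $L$. Then $M(P)=M(L)\oplus M(L^\vee)$, and the two summands have equal rank because $T_\Q$ is simple and self-dual. In an adapted $E$-basis the Gram matrix is
\[
\begin{pmatrix}0&B\\ {}^t\bar B&C\end{pmatrix}
\]
with $B$ square. Passing to $\Hyp(L)$ leaves the module and $B$ unchanged and replaces $C$ by $0$. The determinant does not depend on $C$.
\end{proof}

\section{From $\LL$-equivalence to Fourier--Mukai partners}

We keep the notation $T$, $R$, $E$, $\cO$ attached to $X$, and let $q$ be the intersection form on $T_\Q$. Assume \textbf{LE} or \textbf{LF}. By Lemma \ref{lem: stable} and semisimplicity, $H(X)_\Q\simeq H(Y)_\Q$ in $\cH\otimes\Q$. Any such isomorphism respects the algebraic and transcendental parts.

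Choose an isomorphism $T_\Q\simeq T(Y)_\Q$ in $\cH\otimes\Q$. It identifies $T(Y)$ with a lattice $T'\subset T_\Q$, and the intersection form of $Y$ with
\[
q'(x,y)=q(cx,y)
\]
for some $c=\bar c\in E^\times$. Both $q$ and $q'$ are polarisations, so $c$ is a positive self-adjoint operator for the Hodge metric. Hence $c$ is totally positive.

By Lemmas \ref{lem: stable} and \ref{lem: cancellation}, for every $p$ there is an isomorphism $H(X)\to H(Y)$ in $\cH_p$. It is a $\Z_p$-linear combination of morphisms of $\cH$. It therefore respects algebraic and transcendental parts, and it acts on $T\otimes\Q_p$ by an element $u_p\in(E\otimes\Q_p)^\times$.

\begin{lemma}\label{lem: up}
For any choice of these isomorphisms, $T'_p=u_pT_p$ and $c\,u_p\bar u_p\in R_p^\times$.
\end{lemma}

\begin{proof}
The first equality holds because the transcendental lattices are primitive. Since $H(X)$ is unimodular, its orthogonal projection to $T_\Q$ is the $q$-dual lattice $T^\vee$. Likewise, the projection of $H(Y)_p$ is the $q'$-dual of $u_pT_p$, namely $(c\bar u_p)^{-1}T_p^\vee$. Our isomorphism commutes with the projections, so
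\[
u_pT_p^\vee=(c\bar u_p)^{-1}T_p^\vee.
\]
The self-adjoint element $c\,u_p\bar u_p$ is thus an automorphism of $T_p^\vee$, and hence of $T_p$.
\end{proof}

\begin{proposition}\label{prop: units}
Assume \textbf{LE} or \textbf{LF}. Suppose that $R=\cO$ and that every totally positive unit is of the form $e\bar e$ with $e\in\cO^\times$. Then $T(X)$ and $T(Y)$ are isometric in $\cH$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem: up} we have $T'=\mathfrak aT$ for a fractional ideal $\mathfrak a$ of $\cO$. Then $M(H(X))=\cO$ and $M(H(Y))=\mathfrak a$. Apply $M$ to the isomorphism of Lemma \ref{lem: stable} and take top exterior powers. This shows that $\mathfrak a$ is principal. We may therefore choose the identification so that $T'=T$. Then every $u_p$ is a unit, and Lemma \ref{lem: up} shows that $c$ is a unit. As $c$ is totally positive, $c=e\bar e$ with $e\in\cO^\times$. Multiplication by $e$ is an isometry $(T,q')\to(T,q)$.
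\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: Q}]
By Lemma \ref{lem: field} and the assumption on $k$, we have $R=\Z$ for every cubic fourfold over $k$. Under \textbf{LE} or \textbf{LF}, Proposition \ref{prop: units} gives an isometry $\varphi\colon T(X)\to T(Y)$ in $\cH$. Theorem \ref{thm: torelli} gives \textbf{FM}, and \textbf{FM} implies \textbf{DF} by the theorem of Kemboi and Segal \cite{KS25}.

Suppose that $X_\CC$ lies on no Hassett divisor. Then $T(X)$ and $T(Y)$ are the primitive cohomology lattices, with discriminant group $\Z/3\Z$. One of $\pm\varphi$ extends to an isometry $H(X)\to H(Y)$ sending $h^2$ to $h^2$. The extension is a morphism in $\cH$ because $h^2$ is defined over $k$. Lemma \ref{lem: descent} gives $X\simeq Y$ over $k$. The converse is clear.
\end{proof}

For a general order $R$, the realisation $\nu$ gives the following description.

\begin{proposition}\label{prop: structure}
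Assume \textbf{LE}. Then $T(Y)$ is isometric in $\cH$ to a lattice $T'\subset(T_\Q,q)$ such that, for every $p$, we have $T'_p=u_pT_p$ with $u_p\in U_p$.
\end{proposition}

\begin{proof}
The modules $M(H(X))$ and $M(H(Y))$ have rank one. By Proposition \ref{prop: measure} and Lemma \ref{lem: det}, there is an isometry of hermitian $\cO$-modules between them. Rationally, it is an $E$-linear map
\[
\Hom(T_\Q,T_\Q)\longrightarrow\Hom(T_\Q,T(Y)_\Q),
\]
so it is composition with the image $\varphi$ of the identity. It preserves the hermitian forms, so $\varphi^\dagger\varphi=1$.

Use $\varphi$ to identify $T(Y)_\Q$ with $T_\Q$. Then $c=1$, and the two modules become the same fractional ideal of $\cO$:
\[
\mathfrak f\coloneqq\{e\in E: eT_0\subset T\}=\{e\in E: eT_0\subset T'\}.
\]
Since $T'_p=u_pT_p$, completing this equality at $p$ gives $\mathfrak f_p=u_p\mathfrak f_p$. Hence $u_p\in\cO_p^\times$ for any choice of the local isomorphisms.

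For odd $p$, Lemma \ref{lem: local} allows us to choose the local isomorphism to be an isometry, and then $u_p\bar u_p=1$. For $p=2$, Lemma \ref{lem: up} gives $u_2\bar u_2\in R_2^\times$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: general}]
(1) The lattice $T'$ of Proposition \ref{prop: structure} is determined by its completions, and these depend only on the class of $(u_p)$ in $G(R)$. So $T(Y)$ lies in one of at most $|G(R)|$ isometry classes in $\cH$. The bound on Fourier--Mukai classes follows from Theorem \ref{thm: torelli}.

For finiteness over $k$, fix the class of $T(Y)$. The positive definite lattice $A(Y)$ then has fixed rank and discriminant, which leaves finitely many possibilities. Its $k$-structure is determined by the action of $\Aut(\CC/k)$ on it, which is through the finite group $O(A(Y))$. The kernel of this action is the same as for $A(X)$, because $A(X)_\Q\simeq A(Y)_\Q$ in $\cH\otimes\Q$. Hence there are finitely many possible $k$-structures. Finally, $T(Y)\oplus A(Y)$ has finitely many unimodular overlattices, and $A(Y)$ has finitely many vectors of square $3$. Thus the pairs $(H(Y),h^2)$ fall into finitely many isometry classes in $\cH$, and Lemma \ref{lem: descent} applies.

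(2) It suffices to show that $G(R)=1$. This is clear if $R=\cO$. Suppose that $E$ is totally real and $[\cO:R]$ is odd. The factor at $2$ is then trivial. For odd $p$, the group $U_p$ consists of the square roots of $1$ in $\cO_p$. A local ring in which $2$ is invertible has only the square roots $\pm1$. Both $\cO_p$ and $R_p$ are products of such rings, so
\[
[U_p:U_p\cap R_p^\times]=2^{a_p-b_p},
\]
where $a_p$ and $b_p$ count the maximal ideals above $p$ in $\cO$ and in $R$. In case (b) we have $a_p=b_p$.

(3) Combine Proposition \ref{prop: units}, Theorem \ref{thm: torelli} and \cite{KS25}.
\end{proof}

The finiteness assertion in (1) extends \cite[Theorem 1.10]{MM25}, which is the case $k=\CC$.

\begin{remark}\label{rem: limit}
The difficulty with non-maximal orders is a failure of cancellation. If $I$ is an invertible fractional $R$-ideal with $I\cO=\cO$, then $I\oplus\cO\simeq R\oplus\cO$. Tensoring with $T$ over $R$ and dividing by torsion gives $IT\oplus T_0\simeq T\oplus T_0$ in $\cH$. However, $IT$ is not isomorphic to $T$ unless $I$ is principal.
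\end{remark}

\section{Piecewise isomorphic cubic fourfolds}

In this section $k=\CC$. For a birational map of cubic fourfolds, the relevant pairings are polarisations, and positivity restores the cancellation that fails in Remark \ref{rem: limit}. This is the method of Clemens and Griffiths, in the form proposed for fourfolds by Kulikov \cite{Kul08}. We combine it with a count of boundary divisors, as in the work of Lin and Shinder \cite{LS24}.

\begin{lemma}\label{lem: eichler}
A torsion-free polarised integral Hodge structure has a unique finest decomposition into an orthogonal sum of integral sub-Hodge structures.
\end{lemma}

\begin{proof}
Every such decomposition is orthogonal for the Hodge metric, which is positive definite. By the Eichler--Kneser theorem \cite{Kne54}, a Euclidean lattice has a unique finest orthogonal decomposition, and every other one is obtained by grouping its summands. Hence, for two orthogonal decompositions $\bigoplus P_i$ and $\bigoplus P'_j$ into sub-Hodge structures, the intersections $P_i\cap P'_j$ form a common refinement. These intersections are again sub-Hodge structures.
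\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: piecewise}]
For a polarised Hodge structure $P$ of weight $0$, let $m(P)$ count the summands of its finest decomposition which are Hodge isometric to $T(X)$. By Lemma \ref{lem: eichler}, $m$ is additive for orthogonal sums.

Let $V$ be a smooth projective surface, or a smooth projective fourfold birational to $X$. Define $T(V)$ as the orthogonal complement of the Hodge classes in the middle integral cohomology modulo torsion. We twist it to weight $0$ and give it $(-1)^{\dim V/2}$ times the intersection form. This is a polarisation. For surfaces it is the Hodge index theorem. For the fourfolds we have $h^{2,0}(V)=0$, so $T(V)$ is orthogonal to $\omega\cdot H^2(V,\Q)$ for an ample class $\omega$; hence it consists of primitive classes.

For an irreducible threefold $D$, put $m(D)=m(T(S))$ if $D$ is birational to $S\times\PP^1$ with $S$ a smooth projective surface. Otherwise put $m(D)=0$. This is well defined. Indeed, $T(S)$ is a birational invariant of $S$ and vanishes when $S$ is uniruled. When $S$ is not uniruled, it is birationally the base of the maximal rationally connected fibration of $D$.

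A piecewise isomorphism identifies dense open subsets of $X$ and $Y$, which we call $U$. The complements $X\setminus U$ and $Y\setminus U$ are again piecewise isomorphic. Their three-dimensional components therefore correspond bijectively, and corresponding components are birational. For a smooth projective compactification $V$ of $U$, set
\[
I(V)=m(T(V))-\sum_{D\subset V\setminus U}m(D),
\]
where the sum is over the irreducible boundary divisors.

Let $\widetilde V\to V$ be the blow-up of a smooth connected centre $Z$ disjoint from $U$. If $Z$ is a surface, then $T(\widetilde V)=T(V)\perp T(Z)$, and the new boundary divisor is birational to $Z\times\PP^1$. Both terms of $I$ increase by $m(T(Z))$. If $Z$ is a curve or a point, then $T(\widetilde V)=T(V)$, and the new divisor has $m=0$. In each case $I(\widetilde V)=I(V)$.

By weak factorisation \cite[Theorem 0.1.1]{AKMW02}, such blow-ups and their inverses connect $X$ to $Y$. So $I(X)=I(Y)$. The two boundary sums agree, which gives $m(T(Y))=m(T(X))=1$. Since $T(Y)_\Q$ is simple, $T(Y)$ is Hodge isometric to $T(X)$. Theorem \ref{thm: torelli} completes the proof.
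\end{proof}

\end{document}
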